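# Seminorm control of polynomial ergodic averages by raising ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Frantzikinakis and Kuca on Host–Kra seminorm control for averages of commuting transformations along polynomials that may be pairwise dependent. The proof uses no concatenation theorem, no seminorm smoothing and no convergence theorem for multiple averages. It combines the plain form of PET induction with an induction on the rank of a subgroup. It also gives a box seminorm estimate for all polynomial averages of $\mathbb Z^D$-actions, which strengthens those of Donoso–Ferré Moragues–Koutsogiannis–Sun and Koutsogiannis–Kuca–Sun.

## 1. Introduction

Let $T_1,\dots,T_\ell$ be commuting invertible measure-preserving transformations of a Lebesgue probability space $(X,\mu)$. For a transformation $S$, write $\mathcal I(S)$ for its invariant σ-algebra and $\|\cdot\|_{s,S}$ for its Gowers–Host–Kra seminorm of degree $s$.

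**Theorem 1** (Frantzikinakis–Kuca [FK2, Theorem 1.1]). *Let $p_1,\dots,p_\ell\in\mathbb Z[n]$ be nonzero polynomials with zero constant term. Suppose that*
$$\mathcal I(T_i^{c_i}T_j^{-c_j})=\mathcal I(T_i)\cap\mathcal I(T_j)$$
*whenever $i\ne j$ and $p_i/c_i=p_j/c_j$ with $c_i,c_j$ coprime nonzero integers. Then there is $s$, depending only on the polynomials, such that for all $f_1,\dots,f_\ell\in L^\infty(\mu)$,*
$$\lim_{N\to\infty}\Big\|\frac1N\sum_{n=1}^N T_1^{p_1(n)}f_1\cdots T_\ell^{p_\ell(n)}f_\ell\Big\|_{L^2}=0$$
*whenever $\|f_j\|_{s,T_j}=0$ for some $j$.*

The zero polynomial is tacitly excluded in [FK2]: the statement fails for $\ell=1$ and $p_1=0$.

### Earlier proofs

The earlier proofs that we know of have two stages.

The first stage controls the average by a box seminorm along the *leading* coefficients of the differences of the iterates. This estimate is due to Donoso, Ferré Moragues, Koutsogiannis and Sun [DFKS, Theorem 2.5]. It needs a PET induction that tracks coefficients, and the concatenation theorem of Tao and Ziegler [TZ].

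The second stage, *seminorm smoothing*, improves the directions by passing control between different functions and inducting on the polynomial family. It was introduced in [FK1] for pairwise independent polynomials, and has been developed as follows.

- In [FK2] it uses a dual–difference interchange, uniform estimates based on Walsh's convergence theorem, and an intricate induction on types and invariance properties.
- Donoso, Koutsogiannis, Kuca, Sun and Tsinas [DKKST] gave a conceptually simpler version, valid for Hardy sequences. It adds a relative concatenation theorem.
- Koutsogiannis, Kuca and Sun [KKS, Theorem 1.18] recast it as a transfer of seminorm control and treated arbitrary polynomials $p_i\colon\mathbb Z^r\to\mathbb Z^D$, again starting from [DFKS]. They control each function along the groups generated by all coefficients of $p_i-p_{i'}$, for *all pairs* $0\le i<i'\le\ell$, where $p_0=0$.

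The last two estimates give Theorem 1 when the $T_i$ are ergodic.

### What is new

We replace both stages by one short argument, which also proves more.

Let $G=\mathbb Z^D$. A *polynomial* $p\colon\mathbb Z^r\to G$ is a map whose coordinates are integer polynomials. A subgroup of $G$ is *saturated* if it is the intersection of $G$ with a subspace of $\mathbb Q^D$. If $p(0)=0$, let $G(p)$ be the smallest saturated subgroup containing all values of $p$, or equivalently all its coefficients. Box seminorms are defined in Section 2, and $H^{\times s}$ means $H$ repeated $s$ times.

**Theorem 2.** *For all $d,\ell,D$ there is $s$ with the following property. Let $T$ be a measure-preserving action of $G$ on $(X,\mu)$. Let $p_1,\dots,p_\ell\colon\mathbb Z^r\to G$ be polynomials of degree at most $d$ vanishing at $0$, and put $p_0=0$. If $f_1,\dots,f_\ell\in L^\infty(\mu)$ and, for some $j$,*
$$\|f_j\|_{(G(p_i-p_j)^{\times s}\,:\ 0\le i\le \ell,\ i\ne j)}=0,$$
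*then $\mathbb E_{n\in\Phi_N}\prod_{i=1}^\ell T^{p_i(n)}f_i\to0$ in $L^2(\mu)$ for every Følner sequence $(\Phi_N)$ in $\mathbb Z^r$.*

This uses all the coefficients, as in [KKS], but only the pairs containing $j$, as in [DFKS]. By Lemma 4(b) below it implies both estimates. (Restricting the action to the span of the coefficients shows that $s$ may be taken to depend on $d,\ell,r$ instead.) To our knowledge, Theorem 2 is new.

**Corollary 3.** *For all $d,\ell$ there is $s$ with the following property. Let $p_1,\dots,p_\ell\in\mathbb Z[n_1,\dots,n_r]$ have degree at most $d$ and zero constant term, and fix $j$ with $p_j\neq0$. Suppose that $\mathcal I(T_i^{c_i}T_j^{-c_j})\subseteq\mathcal I(T_j)$ whenever $i\ne j$ and $p_i/c_i=p_j/c_j$ with $c_i,c_j$ coprime nonzero integers. If $f_1,\dots,f_\ell\in L^\infty(\mu)$ and $\|f_j\|_{s,T_j}=0$, then $\mathbb E_{n\in\Phi_N}\prod_i T_i^{p_i(n)}f_i\to0$ in $L^2(\mu)$ for every Følner sequence $(\Phi_N)$.*

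Corollary 3 contains Theorem 1. It also contains the multivariable Følner version, whose proof is omitted in [FK2]. Its hypothesis concerns only the index $j$. For example, the averages of $T_1^{n^2}f_1\cdot T_2^{n^2}f_2\cdot T_3^{n^2+n}f_3$ are controlled by $\|f_3\|_{s,T_3}$ in every system.

### The idea

Plain PET shows that a function correlating with a polynomial average has a positive box seminorm along *some* nonzero subgroups. If the function is invariant under a subgroup $H$, we can run PET modulo $H$ and get subgroups strictly larger than $H$.

Now let $F$ be a dual function, that is, a weak limit of the averages. Positivity of $\|F\|_{H_1,\dots,H_s,H}$ says that a tensor power of $F$, on a cube system, correlates with an $H$-invariant function. That tensor power is itself a dual function, for a larger polynomial family in more variables. So $H$ can be replaced by boundedly many groups of larger rank, unless it already contains one of the groups we are aiming for. We start from $H=\{0\}$ and repeat.

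This induction is on rank, so the polynomial family is allowed to grow. We never need to know which subgroups PET produces, or to pass control from one function to another.

PET is due to Bergelson [B]. Cube systems and box seminorms are due to Host and Kra [HK] and Host [H]. Passing to a dual function comes from the degree lowering method of Peluse and Prendiville [PP], brought to ergodic theory in [F]. Improving a seminorm one direction at a time, using functions invariant in that direction, is the starting point of smoothing in [FK1, FK2]. Doubling the averaging variable, as in Section 5, appears in [DKS].

## 2. Means and box seminorms

This section collects standard facts, with proofs.

A *system* is a measure-preserving $G$-action $T$ on a Lebesgue probability space $(X,\mu)$. For a subgroup $H\le G$, let $\mathcal I(H)$ be the σ-algebra of $H$-invariant sets and $P_H=\mathbb E(\cdot\mid\mathcal I(H))$.

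From now on, *all functions are bounded and real-valued*. This loses nothing. The averages are multilinear, and the complex box seminorms are seminorms invariant under conjugation. So if one of them vanishes on $f$, it vanishes on $\operatorname{Re}f$ and $\operatorname{Im}f$.

### Means

A *mean* $\mathbb M$ on $\mathbb Z^r$ is a positive, translation-invariant linear functional on bounded sequences with $\mathbb M1=1$. Ultrafilter limits of Følner averages are means. An iterated mean $\mathbb M_h\mathbb M_n$ is a mean on the product group, and the image of a mean under a surjective homomorphism is a mean.

The zero set of a nonzero polynomial on $\mathbb Z^r$ has mean zero, since it has $O(N^{r-1})$ points in each translate of $[N]^r=\{1,\dots,N\}^r$, uniformly.

We use van der Corput's inequality in the following form. For a bounded sequence $(v_n)$ in a real Hilbert space and $\|g\|\le1$,
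$$|\mathbb M_n\langle g,v_n\rangle|^2\le\mathbb M_h\mathbb M_n\langle v_n,v_{n+h}\rangle. \tag{1}$$
Indeed, $\gamma(h)=\mathbb M_n\langle v_n,v_{n+h}\rangle$ is positive definite, so it is the Fourier transform of a finite measure $\sigma$ on the torus. Hence $\mathbb E_{a,b\in[N]^r}\gamma(h+a-b)\to\sigma(\{0\})$ uniformly in $h$, and therefore $\mathbb M\gamma=\sigma(\{0\})$. Replacing $v_n$ by $\mathbb E_{a\in[N]^r}v_{n+a}$ and applying Cauchy–Schwarz bounds the left side of (1) by $\mathbb E_{a,b\in[N]^r}\gamma(a-b)$. Now let $N\to\infty$.

### Cube systems

For $H\le G$, let $\mu^H=\mu\times_{\mathcal I(H)}\mu$. This measure on $X^2$ is invariant under the diagonal action of $G$. By the mean ergodic theorem, for any mean on $H$,
$$\int f\otimes g\,d\mu^H=\int P_Hf\cdot P_Hg\,d\mu=\mathbb M_{h\in H}\int f\cdot T^hg\,d\mu .$$

For a list $\mathbf H=(H_1,\dots,H_s)$ of subgroups, define $\mu^{\mathbf H}=(\mu^{H_1,\dots,H_{s-1}})^{H_s}$ on $X^{\{0,1\}^s}$, starting from $\mu^\emptyset=\mu$. With the diagonal action, still denoted by $T$, this is the *cube system*. All its marginals are $\mu$. For any choice of means,
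$$\int\bigotimes_{\omega\in\{0,1\}^s} f_\omega\,d\mu^{\mathbf H}=\mathbb M_{h_s\in H_s}\cdots\mathbb M_{h_1\in H_1}\int\prod_\omega T^{\omega_1h_1+\dots+\omega_sh_s}f_\omega\,d\mu. \tag{2}$$

Put $f^{[s]}=\bigotimes_\omega f$. For $s\geq1$, the *box seminorm* is
$$\|f\|_{\mathbf H}=\Big(\int f^{[s]}\,d\mu^{\mathbf H}\Big)^{1/2^s}.$$
Directly from the definition,
$$\|f\|_H=\|P_Hf\|_{L^2},\qquad \|f\|_{\mathbf H,\mathbf K}^{2^s}=\|f^{[s]}\|_{\mathbf K}, \tag{3}$$
where the last seminorm is taken in the cube system of $\mathbf H$. By (2), box seminorms are unchanged when $f$ is lifted to an extension of the system, and $\|f\|_{(\mathbb Zg)^{\times s}}=\|f\|_{s,T^g}$ for $g\in G$.

**Lemma 4.** *Let $\mathbf H$ and $\mathbf K$ be lists of length $s\ge1$.*

*(a) $\|f\|_{\mathbf H}$ does not depend on the order of the list, and $|\int\bigotimes_\omega f_\omega\,d\mu^{\mathbf H}|\le\prod_\omega\|f_\omega\|_{\mathbf H}$.*

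*(b) Adding a group to the list does not decrease the seminorm. If $\mathcal I(H_i)\subseteq\mathcal I(K_i)$ for all $i$, for instance if $H_i\supseteq K_i$, then $\|f\|_{\mathbf H}\le\|f\|_{\mathbf K}$.*

*(c) If $s\ge2$, each $H_i$ has finite index in $K_i$, and $\|f\|_{\mathbf H}>0$, then $\|f\|_{\mathbf K}>0$.*

*(d) If $\mathcal A$ is a $G$-invariant σ-algebra, then $\|\mathbb E(f\mid\mathcal A)\|_{\mathbf H}\le\|f\|_{\mathbf H}$.*

*Proof.* (a) For $A=A_1\times\dots\times A_s$, with $A_i\subseteq H_i$ finite and nonempty, put
$$Q_A((f_\omega))=\mathbb E_{a^0,a^1\in A}\int\prod_\omega T^{a_1^{\omega_1}+\dots+a_s^{\omega_s}}f_\omega\,d\mu .$$
Write $Q_A(f)$ when all $f_\omega$ equal $f$. Let $A_1$, then $A_2$, and so on, run through Følner sequences. By the mean ergodic theorem, the iterated limit is $\int\bigotimes f_\omega\,d\mu^{\mathbf H}$.

When all $f_\omega$ are equal, no passage to a limit increases the value, because $\|\mathbb E_{a\in A_i}T^ag\|_{L^2}\ge\|P_{H_i}g\|_{L^2}$ in any system. So $\|f\|_{\mathbf H}^{2^s}=\inf_AQ_A(f)$, which is symmetric in the groups. Applying Cauchy–Schwarz in each of the $s$ directions gives $|Q_A((f_\omega))|^{2^s}\le\prod_\omega Q_A(f_\omega)$. The stated inequality follows in the limit.

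(b) For any subgroup $K$ we have $\int f^{[s]}d\mu^{\mathbf H}\le\|P_Kf^{[s]}\|_{L^2}$, which gives the first claim by (3). Also $\|P_{H_s}f^{[s-1]}\|_{L^2}\le\|P_{K_s}f^{[s-1]}\|_{L^2}$ when $H_s\supseteq K_s$, but for the general second claim we work in $X$ itself. By (2),
$$\|f\|_{\mathbf H}^{2^s}=\mathbb M_{h_s\in H_s}\cdots\mathbb M_{h_2\in H_2}\Big\|P_{H_1}\prod_{\omega_2,\dots,\omega_s}T^{\omega_2h_2+\dots+\omega_sh_s}f\Big\|_{L^2(\mu)}^2 .$$
Replacing $H_1$ by $K_1$ does not decrease this. By (a), the same holds in each position.

(c) By (2), $\|f\|_{\mathbf H}^{2^s}=\mathbb M_{h\in H_s}\|f\cdot T^hf\|_{H_1,\dots,H_{s-1}}^{2^{s-1}}$, a mean of nonnegative terms. A mean on $K_s$, restricted to $H_s$ and multiplied by the index, is a mean on $H_s$. Hence $\|f\|_{\mathbf H}^{2^s}\le[K_s:H_s]\,\|f\|_{H_1,\dots,H_{s-1},K_s}^{2^s}$. Repeat in each position.

(d) Let $g=\mathbb E(f\mid\mathcal A)$. All translates of $g$ are $\mathcal A$-measurable. So in formula (2) for $\|g\|_{\mathbf H}^{2^s}$ we may replace $g$ by $f$ at the vertex $\omega=\mathbf 0$. By (a), $\|g\|_{\mathbf H}^{2^s}\le\|f\|_{\mathbf H}\|g\|_{\mathbf H}^{2^s-1}$. ∎

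## 3. Eliminating functions

We say that $f_0$ *correlates with* polynomials $p_1,\dots,p_\ell\colon\mathbb Z^r\to G$, where $\ell\ge1$, if there are a mean $\mathbb M$ and functions $f_1,\dots,f_\ell$ such that
$$\mathbb M_n\int f_0\cdot\prod_{k=1}^\ell T^{p_k(n)}f_k\,d\mu\ne0. \tag{4}$$
In this section the $p_k$ have degree at most $d$, where $d\geq 1$, and $p_0=0$. A *bounded* integer is one bounded in terms of $d$ and $\ell$ only. In particular, the bounds do not depend on $r$, on $D$, or on the system.

The next lemma is the only PET induction we need. It removes any chosen set of functions from (4).

**Lemma 5.** *Assume (4), and let $J\subseteq\{1,\dots,\ell\}$ be nonempty. There are a bounded $t\ge1$, indices $k_1,\dots,k_t\in J$, and polynomials $p_{k,\omega}(n,h)$ of degree at most $d$, where $h=(h_1,\dots,h_t)\in(\mathbb Z^r)^t$, such that*
$$\mathbb M_{h_1}\cdots\mathbb M_{h_t}\mathbb M_n\int\prod_{k\in\{0,\dots,\ell\}\setminus J}\ \prod_{\omega\in\{0,1\}^t}T^{p_{k,\omega}(n,h)}f_k\,d\mu>0 \tag{5}$$
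*and:*

*(i) $p_{k,\mathbf 0}(n,h)=p_k(n)$ and $p_{k,\omega}(n,0)=p_k(n)$;*

*(ii) $p_{k,\omega}-p_k$ has degree at most $d-1$ in $n$;*

*(iii) if $h_j=0$ for all $j\ne i$, then $p_{0,\omega}(n,h)=\omega_i\big(p_{k_i}(n)-p_{k_i}(n+h_i)\big)$.*

*Proof.* Normalise so that $|f_k|\le1$. We transform (4) in steps. After $i$ steps we have a nonzero expression
$$\mathbb M_{h_1}\cdots\mathbb M_{h_i}\mathbb M_n\int\prod T^{p(n,h)}f\,d\mu,\qquad h=(h_1,\dots,h_i),$$
in which each $f$ is one of the $f_k$. We call the factors $T^pf$ *terms*.

*One step.* Let $A$ be a nonempty set of terms whose exponents differ by polynomials independent of $n$. Let $q$ be one of these exponents. Composing the integrand with $T^{-q}$ writes the integral as $\langle g_h,v_{n,h}\rangle$, where
$$g_h=\prod_{\text{terms in }A}T^{p-q}f,\qquad v_{n,h}=\prod_{\text{other terms}}T^{p-q}f .$$
Apply Cauchy–Schwarz in $h$, then (1) with a new variable $h_{i+1}$, and then compose the integrand with $T^{q(n,h)}$. The resulting expression is positive. The terms of $A$ have been deleted. Every other term $T^pf$ has been replaced by two *children* $T^pf$ and $T^{p^*}f$, where
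$$p^*=p+(p-q)(n+h_{i+1},h)-(p-q)(n,h). \tag{6}$$
We count each term among its own descendants.

*Claim.* Let $A$ be a set of at most $m$ terms whose exponents differ by polynomials of degree at most $e$ in $n$. Then some sequence of at most $\tau(e,m)$ steps deletes only descendants of $A$ and leaves none of them.

For $e=0$, one step suffices. Let $e\ge1$, and call two terms *equivalent* if their exponents differ by a polynomial of degree at most $e-1$ in $n$. As long as only descendants of $A$ are deleted, each descendant of a term of $A$ is equivalent to that term. Indeed, if this holds before a step, then $\deg_n(p-q)\le e$ for every descendant $T^pf$ of $A$. So $\deg_n(p^*-p)\le e-1$ by (6).

Split $A$ into equivalence classes $A_1,\dots,A_c$, where $c\le m$. By induction on $e$, we can remove $A_1$, then the descendants of $A_2$, and so on. If the first $b$ classes take at most $a_b$ steps, then $A_{b+1}$ has at most $2^{a_b}m$ descendants at that time. So we may take
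$$a_0=0,\qquad a_{b+1}=a_b+\tau(e-1,2^{a_b}m),\qquad \tau(e,m)=a_m.$$
This proves the claim.

Apply the claim, with $e=d$, to the terms indexed by $J$. Let $t$ be the number of steps used. A term with index $k\notin J$ ends with $2^t$ descendants $T^{p_{k,\omega}}f_k$, where $\omega_i=1$ means that the starred child was taken at step $i$. This gives (5).

By (6), total degrees never exceed $d$, we have $\deg_n(p^*-p)\le d-1$, and $p^*=p$ when the new variable is $0$. This gives (i) and (ii).

The exponent $q$ used at step $i$ descends from some $p_{k_i}$ with $k_i\in J$. Set $h_j=0$ for all $j\neq i$. Then only step $i$ changes any exponent, and at that step $q=p_{k_i}(n)$. So (6), with $p=0$, gives (iii). ∎

**Lemma 6.** *If $f_0$ correlates with nonconstant polynomials $p_1,\dots,p_\ell$, then $\|f_0\|_{\mathbf K}>0$ for some list $\mathbf K$ of boundedly many nonzero saturated subgroups.*

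*Proof.* We induct on $d$. Constant terms can be absorbed into the functions $f_k$, so assume $p_k(0)=0$.

Let $d=1$, and apply Lemma 5 with $J=\{1,\dots,\ell\}$. The $p_{0,\omega}$ have degree at most one, so (i) and (iii) force $p_{0,\omega}=-\sum_i\omega_ip_{k_i}(h_i)$. By (2), inequality (5) says that $f_0$ has positive seminorm along the nonzero groups $p_{k_i}(\mathbb Z^r)$. By Lemma 4(b) and (c), we may repeat one of these groups and then replace each group by its saturation.

Let $d\ge2$ and $J=\{k:\deg p_k=d\}$. We may assume that $J$ is nonempty. Apply Lemma 5. By (ii), all exponents in (5) have degree at most $d-1$ in $n$. Each of them, except $p_{0,\mathbf 0}=0$, depends on $n$:

- For $k\ne0$, this follows from (i).
- For $k=0$ and $\omega\ne\mathbf 0$, it follows from (iii), since $p(n)-p(n+h_i)$ is independent of $n$ for all $h_i$ only when $p$ is affine.

Thus the $h$ for which one of these exponents becomes constant in $n$ lie in the zero set of a nonzero polynomial. That set has mean zero, so we can fix $h$ outside it for which the inner mean in (5) is nonzero. Then $f_0$ correlates with at most $2^t(\ell+1)$ nonconstant polynomials of degree at most $d-1$, and the induction hypothesis applies. ∎

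The same conclusion holds modulo a subgroup that fixes $f_0$, even though the other functions need not be invariant.

**Lemma 7.** *Let $H$ be saturated. Suppose that $p_k(0)=0$ and $G(p_k)\not\subseteq H$ for $k=1,\dots,\ell$. If an $H$-invariant function $u$ correlates with $p_1,\dots,p_\ell$, then $\|u\|_{\mathbf K}>0$ for some list $\mathbf K$ of boundedly many saturated subgroups, each strictly containing $H$.*

*Proof.* Since $H$ is saturated, we can write $G=H\oplus G'$. Let $\pi\colon G\to G'$ be the projection. Then $T^gu=T^{\pi g}u$ for all $g\in G$.

Apply Lemma 5 with $f_0=u$ and $J=\{1,\dots,\ell\}$. Only copies of $u$ remain in (5), so
$$\mathbb M_{h_1}\cdots\mathbb M_{h_t}\mathbb M_n\int u\cdot\prod_{\omega\ne\mathbf 0}T^{\pi p_{0,\omega}(n,h)}u\,d\mu>0 .$$
Each exponent here is nonconstant as a polynomial in all the variables $(n,h)$. To see this, choose $i$ with $\omega_i=1$, and set $n=0$ and $h_j=0$ for $j\ne i$. By (iii), the exponent becomes $-\pi p_{k_i}(h_i)$. This vanishes at $0$, but not identically, because $G(p_{k_i})\not\subseteq H$.

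Apply Lemma 6 to the action of $G'$, with $(n,h)$ as the averaging variable. We get $\|u\|_{\mathbf K'}>0$ for boundedly many nonzero saturated subgroups $K_i'$ of $G'$. The groups $K_i=H\oplus K_i'$ are saturated in $G$ and strictly contain $H$. By (2) and the $H$-invariance of $u$, we have $\|u\|_{\mathbf K}=\|u\|_{\mathbf K'}$. ∎

## 4. Raising ranks

Fix a system, a mean $\mathbb M$ on $\mathbb Z^r$, and polynomials $p_1,\dots,p_\ell$ of degree at most $d$ vanishing at $0$. The *dual function* of $f_1,\dots,f_\ell$ is the bounded function $\mathcal D$ defined by
$$\int\phi\,\mathcal D\,d\mu=\mathbb M_n\int\phi\cdot\prod_{k=1}^\ell T^{p_k(n)}f_k\,d\mu\qquad\text{for all }\phi\in L^1(\mu). \tag{7}$$
Let $W$ be the closed linear span in $L^2(\mu)$ of all dual functions.

**Lemma 8.** *If (4) holds, there is a nonzero bounded $F\in W$ such that $\|F\|_{\mathbf H}\le\|f_0\|_{\mathbf H}$ for every list $\mathbf H$.*

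*Proof.* We use the Furstenberg joining. We may take $X$ to be a compact metric space and $\mu$ a Borel measure; the action need not be continuous. The Riesz representation theorem gives a probability measure $\lambda$ on $X^{\ell+1}$ with
$$\int\psi\,d\lambda=\mathbb M_n\int\psi(x,T^{p_1(n)}x,\dots,T^{p_\ell(n)}x)\,d\mu(x)$$
for continuous $\psi$. All marginals of $\lambda$ are $\mu$. The identity therefore extends to $\psi=g_0\otimes\dots\otimes g_\ell$ with bounded measurable $g_k$, since both sides are $L^1(\mu)$-continuous in each $g_k$. It follows that $\lambda$ is invariant under the diagonal action of $G$.

Let $\mathcal A$ be the σ-algebra generated by coordinate $0$, and $\mathcal B$ the one generated by the other coordinates. Both are $G$-invariant. Identify functions on $X$ with $\mathcal A$-measurable functions, and put
$$g=\mathbb E_\lambda(f_0\mid\mathcal B),\qquad F=\mathbb E_\lambda(g\mid\mathcal A).$$
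Lemma 4(d), applied twice, gives the seminorm inequality. By (4) we have $g\ne0$, so $\int f_0F\,d\mu=\int g^2\,d\lambda>0$ and $F\ne0$.

Finally, $g$ is an $L^2(\lambda)$-limit of linear combinations of products $1\otimes g_1\otimes\dots\otimes g_\ell$. The conditional expectation of such a product on $\mathcal A$ is a dual function. Hence $F\in W$. ∎

Call a saturated subgroup *small* if it contains none of $G(p_1),\dots,G(p_\ell)$. The following is the key step.

**Proposition 9.** *Let $F\in W$ be bounded, let $\mathbf H$ be a list of length $s\ge0$, and let $H$ be small. If $\|F\|_{\mathbf H,H}>0$, then $\|F\|_{\mathbf H,\mathbf K}>0$ for some list $\mathbf K$ of saturated subgroups strictly containing $H$. The length of $\mathbf K$ is bounded in terms of $d$, $\ell$ and $s$.*

*Proof.* Work in the cube system of $\mathbf H$, and put $u=P_HF^{[s]}$. By (3),
$$\int u\cdot F^{[s]}\,d\mu^{\mathbf H}=\|u\|_{L^2}^2>0 .$$

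Consider the multilinear form $\int u\cdot\bigotimes_\omega g_\omega\,d\mu^{\mathbf H}$. If all arguments except $g_\omega$ are fixed bounded functions, it equals $\int\phi\,g_\omega\,d\mu$ for a bounded $\phi$, obtained by conditioning on coordinate $\omega$. Since $F\in W$, we can therefore replace the copies of $F$, one at a time, by dual functions $\mathcal D_\omega$ while keeping the form nonzero.

For the same reason we can expand the $\mathcal D_\omega$ one at a time by (7), using a separate variable $n_\omega\in\mathbb Z^r$ for each. This gives
$$\mathbb M_{(n_\omega)_\omega}\int u\cdot\prod_{\omega\in\{0,1\}^s}\prod_{k=1}^\ell T^{p_k(n_\omega)}f_{k,\omega}\,d\mu^{\mathbf H}\ne0 .$$
Here the mean is an iterated mean, and $f_{k,\omega}$ is a bounded function of coordinate $\omega$.

So the $H$-invariant function $u$ correlates, in the cube system, with the $2^s\ell$ polynomials $p_k(n_\omega)$ on $(\mathbb Z^r)^{2^s}$. Their groups are the $G(p_k)$, none of which lies in $H$. Lemma 7 gives a list $\mathbf K$ of the required kind with $\|u\|_{\mathbf K}>0$. Since $G$ is abelian, $\mathcal I(H)$ is $G$-invariant. Hence (3) and Lemma 4(d) give
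$$\|F\|_{\mathbf H,\mathbf K}^{2^s}=\|F^{[s]}\|_{\mathbf K}\ge\|u\|_{\mathbf K}>0. \qquad ∎$$

**Proposition 10.** *If $f_0$ correlates with $p_1,\dots,p_\ell$, then $\|f_0\|_{\mathbf H}>0$ for some list $\mathbf H$ in which every group contains one of $G(p_1),\dots,G(p_\ell)$. The length of $\mathbf H$ is bounded in terms of $d$, $\ell$ and $D$.*

*Proof.* Take $F$ from Lemma 8, using the mean in (4). It suffices to find such a list with $\|F\|_{\mathbf H}>0$. Start with the list consisting of the trivial group, for which $\|F\|_{\{0\}}=\|F\|_{L^2}>0$.

In one *round*, apply Proposition 9 in turn to each small group that was in the list at the start of the round. Lemma 4(a) lets us move that group to the last position first. The seminorm of $F$ stays positive, and the new length is bounded in terms of $d$, $\ell$ and the old length.

A strict inclusion of saturated subgroups raises the rank. So after $i$ rounds, every small group in the list has rank at least $i$. The only saturated subgroup of rank $D$ is $G$, which is not small. After $D$ rounds no small group remains. ∎

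## 5. Proofs of the main results

*Proof of Theorem 2.* Suppose that the averages do not tend to $0$. Pass to a subsequence along which their $L^2$ norms have a positive limit. Let $\mathbb M$ be the limit, along a nonprincipal ultrafilter, of the averages over $\Phi_N\times\Phi_N$. Expanding the squared norm gives
$$\mathbb M_{(n,n')}\int\prod_{i=1}^\ell T^{p_i(n)}f_i\cdot\prod_{i=1}^\ell T^{p_i(n')}f_i\,d\mu>0 .$$
Compose the integrand with $T^{-p_j(n)}$. This shows that $f_j$ correlates with the $2\ell-1$ polynomials
$$p_i(n)-p_j(n)\quad(1\le i\le\ell,\ i\ne j),\qquad p_i(n')-p_j(n)\quad(1\le i\le\ell).$$
Setting $n'=0$ shows that the group of each polynomial of the second kind contains $G(p_0-p_j)$.

By Proposition 10, $\|f_j\|_{\mathbf H}>0$ for a list of at most $s=s(d,\ell,D)$ groups, each containing some $G(p_i-p_j)$ with $0\le i\le\ell$ and $i\ne j$. By Lemma 4(a) and (b), the seminorm in the statement is at least $\|f_j\|_{\mathbf H}$. This contradicts the hypothesis. ∎

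*Proof of Corollary 3, and hence of Theorem 1.* Let $G=\mathbb Z^\ell$ have standard basis $e_1,\dots,e_\ell$ and act by $T^{e_i}=T_i$. Apply Theorem 2 to the polynomials $p_ie_i$, and let $s_0=s(d,\ell,\ell)$. The groups that occur are $H_0=G(p_je_j)=\mathbb Ze_j$ and $H_i=G(p_ie_i-p_je_j)$ for $1\le i\le\ell$, $i\ne j$. For the latter there are three cases.

- If $p_i=0$, then $H_i=\mathbb Ze_j$.
- If $p_i$ and $p_j$ are linearly independent, then $H_i=\mathbb Ze_i+\mathbb Ze_j$.
- Otherwise $p_i/c_i=p_j/c_j$ for coprime nonzero integers $c_i,c_j$. Then $H_i=\mathbb Z(c_ie_i-c_je_j)$, so $\mathcal I(H_i)=\mathcal I(T_i^{c_i}T_j^{-c_j})$.

In every case $\mathcal I(H_i)\subseteq\mathcal I(T_j)$; in the last case this is the hypothesis. By Lemma 4(b),
$$\|f_j\|_{(H_i^{\times s_0}\,:\ 0\le i\le\ell,\ i\ne j)}\le\|f_j\|_{\ell s_0,\,T_j}.$$
So the conclusion holds with $s=\ell s_0$. ∎
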